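\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{pf}{\noindent\textit{Proof}: \ignorespaces}{\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathsf{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\Hf}{H_{\mathrm f}}
\newcommand{\Pf}{P_{\mathrm f}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Ground state of the three dimensional massless Nelson model without a binding condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove, for any charge and any Kato decomposable potential, that the massless Nelson model has a ground state in its infrared regular representation if and only if the particle does not escape to infinity. We also decide when this happens at zero binding energy. The borderline is the potential tail $3/(8m|x|^2)$, where $m$ is the effective mass, and the borderline itself is resolved by an integral test.
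\end{abstract}

\section{Introduction}

In three dimensions a charged particle coupled to a massless scalar field, as in Nelson's model \cite{Nel}, has no ground state in Fock space \cite{LMS1,HM}. L\H{o}rinczi, Minlos and Spohn \cite{LMS} recovered the ground state by centring the free Gaussian measure at a Coulomb field. Their theorem is for small charge and for potentials growing like $|x|^{2s}$, $s>1$. Other proofs \cite{A,Sa,P,HM} work at any charge, but they need a strictly positive binding energy. In this letter we give a necessary and sufficient condition, and we evaluate it at zero binding energy. A closer comparison with earlier work is made at the end.

What to expect can be read from the Euclidean action
\begin{equation}
S=\int\Big(\tfrac12\dot q_t^2+V(q_t)\Big)dt+\iint\Big(\tfrac12(\partial_t\xi_t)^2+\tfrac12|\nabla\xi_t|^2+\varrho(x-q_t)\xi_t(x)\Big)dx\,dt .
\end{equation}
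The form factor $\varrho$ is a real Schwartz function of arbitrary size. The potential $V$ is Kato decomposable, i.e.\ $V_-$ is in the Kato class and $V_+$ is locally so. A particle at rest at $q$ carries the field $\Delta^{-1}\varrho(\cdot-q)$. Two such fields differ by a dipole field, and the Gaussian measures centred at them are equivalent. It should therefore not matter how tightly the particle is held, as long as it is held at all. This is the content of Theorem \ref{t1}.

It remains to say which potentials hold the particle. Let $E$ be the bottom of the spectrum and $\Sigma$ its value for $V=0$. If $V$ vanishes at infinity, then $E\le\Sigma$, and the binding condition reads $E<\Sigma$. Suppose that $E=\Sigma$. Far from the origin the particle and its cloud should move like a Schr\"odinger particle of some effective mass $m>1$. For $V(x)\cong c/|x|^2$ the decaying zero energy solution of
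\begin{equation}\label{eff}
-\frac1{2m}\Delta U+VU=0
\end{equation}
is $|x|^{-1-l}$ with $l(l+1)=2mc$. It is square integrable at infinity precisely when
\begin{equation}
c>\frac{3}{8m}.
\end{equation}
Theorem \ref{t2} shows that this prediction is exact at every charge, including its logarithmic corrections.

The obstacle is that the field has no spectral gap, so that (\ref{eff}) does not follow from a projection onto an isolated band. In place of a gap we prove a Poincar\'e inequality whose remainder counts the soft bosons. It yields (\ref{eff}) up to errors which are summable over dyadic length scales.

\section{Existence of the infrared regular ground state}

We use the unitary Fourier transform and write $\omega=|k|$. Fix a real, even, bounded Lipschitz function $\hat h$ with $\hat h(0)=1$, and define $\varrho_h$ by $\hat\varrho_h=\hat\varrho\hat h$. Let $\mathcal G$ be the Gaussian measure of the free massless field shifted to have mean $\Delta^{-1}\varrho_h$, and let $\g$ be its $t=0$ distribution. Let $\mathcal W$ be Wiener measure with Lebesgue initial distribution. For a fixed strictly positive $\varphi\in L^2(\R^3)$ put
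\begin{equation}\label{PT}
d\p_T=\frac{\varphi(q_{-T})\varphi(q_T)}{Z_T}\exp\Big(-\int_{-T}^T\big[V(q_t)+\xi_t(\varrho(\cdot-q_t)-\varrho_h)\big]dt\Big)d\mathcal W\,d\mathcal G ,
\end{equation}
with $Z_T$ the normalization. If $\varphi$ is the ground state of $-\frac12\Delta+V$, this is the measure of \cite{LMS}.

We identify $L^2(\g)$ with Fock space. The vacuum is then the function $1$, and the annihilation operator $a(k)$ acts as a gradient. Let $\Hf=d\Gamma(\omega)$, $\Pf=d\Gamma(k)$, $N=d\Gamma(1)$ and $N_\sigma=d\Gamma(1_{\{\omega<\sigma\}})$. The Weyl operator $W(f)=\exp(a^*(f)-a(f))$ satisfies $W(f)^*a(k)W(f)=a(k)+f(k)$. If $f(-k)=\overline{f(k)}$, it is a shift of the field followed by multiplication by a positive function. Set
\begin{equation}
\beta(k)=\frac{\hat\varrho(k)}{\sqrt{2\omega^3}},\qquad \gamma_x(k)=\beta(k)\big(e^{-ik\cdot x}-\hat h(k)\big),\qquad b(k)=a(k)+\gamma_x(k).
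\end{equation}
Then $\|\gamma_x\|$ is locally bounded in $x$, and $\int_{\omega<\sigma}\omega|\beta|^2dk\le C\sigma$. Up to an additive constant, the Hamiltonian of \cite{LMS} is
\begin{equation}\label{H}
H=-\tfrac12\Delta+V+\int\omega\,b^*(k)b(k)\,dk\qquad\text{on }L^2(dx\,d\g).
\end{equation}

The following facts are standard, see \cite{HL}. $H$ is self-adjoint on $D(-\frac12\Delta+V)\cap D(\Hf)$. By the Feynman--Kac--Nelson formula, $e^{-tH}$ is the transfer semigroup of (\ref{PT}) and is positivity improving. In particular a ground state, if there is one, is unique and strictly positive. The $t=0$ distribution of $\p_T$ is $\psi_T^2\,dx\,d\g$, where $\psi_T=e^{-TH}\varphi/\|e^{-TH}\varphi\|$.

Let $E=E(V)=\inf\operatorname{spec}H$. Expectations are understood as quadratic forms. A sequence of unit vectors is \emph{minimizing} if $\la\psi_n,H\psi_n\ra\to E$, and it \emph{escapes} if $\|1_B\psi_n\|\to0$ for every ball $B\subset\R^3$. Weak limit points of a minimizing sequence lie in $\ker(H-E)$.

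Gross's inequality \cite{Gr} states that $\int|\phi|^2\log|\phi|^2d\g\le2\la\phi,N\phi\ra$ for unit vectors $\phi$. Jensen's inequality for the measure $\phi^2d\g$ then gives
\begin{equation}\label{jensen}
\int\phi\,d\g\ \ge\ \|\phi\|\exp\big(-\la\phi,N\phi\ra/\|\phi\|^2\big),\qquad\phi\ge0 .
\end{equation}

\begin{lemma}\label{soft}
Let $\Psi$ be the normalized ground state of $H$. For almost all $k$, all Borel sets $A\subset\R^3$ and $0<\eps<1$,
\begin{equation}\label{softb}
\|b(k)\Psi\|^2\le\tfrac18\omega|\beta|^2,\qquad \|1_Ab(k)\Psi\|^2\le C_\eps\,\omega|\beta|^2\,\|1_A\Psi\|^{2-2\eps},
\end{equation}
where $C_\eps$ depends on $\eps$ only.
\end{lemma}
\begin{pf}
The pull-through formula (see e.g.\ \cite{Ge}) reads $(H-E+\omega)a(k)\Psi=-\omega\gamma_x(k)\Psi$. Since $(H-E)\Psi=0$, it gives
\begin{equation}\label{pull}
b(k)\Psi=\beta(k)\,\frac{H-E}{H-E+\omega}\,e^{-ik\cdot x}\Psi .
\end{equation}
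As $\Psi$ is real, the expectation of $H-E$ in $e^{-ik\cdot x}\Psi$ is $\omega^2/2$. The first bound follows from $s^2/(s+\omega)^2\le s/(4\omega)$.

Next consider the stationary Markov process $(q_t,\xi_t)$ with semigroup $\Psi^{-1}e^{-t(H-E)}\Psi$. For bounded Lipschitz $\theta(x)$ the real part of the form of $e^{-\theta}(H-E)e^{\theta}$ is at least $-\frac12\|\nabla\theta\|_\infty^2$. As in Davies' method \cite{D}, this implies
\[
\mathbb E\big[e^{\theta(q_t)-\theta(q_0)}\big]\le\|e^{-\theta}e^{-t(H-E)}e^{\theta}\|\le e^{t\|\nabla\theta\|_\infty^2/2}.
\]
Approximating linear functions, we find $\mathbb E|q_t-q_0|^p\le C_pt^{p/2}$ for all $p\ge1$. By (\ref{pull}),
\[
\frac{b(k)\Psi}{\Psi}=\beta(k)\int_0^\infty\omega e^{-\omega t}\,\mathbb E\big[e^{-ik\cdot q_0}-e^{-ik\cdot q_t}\,\big|\,q_0,\xi_0\big]dt .
\]
The norm of this function in $L^p(\Psi^2dx\,d\g)$ is thus at most $C_p|\beta|\sqrt\omega$. H\"older's inequality with $p=2/\eps$ gives the second bound.
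\end{pf}

\begin{lemma}\label{nonvan}
Let $\psi_n\ge0$ be unit vectors and $B$ a ball. If $\|\nabla\psi_n\|$ and $\|1_BN^{1/2}\psi_n\|$ are bounded and $\inf_n\|1_B\psi_n\|>0$, then no weak limit point of $\psi_n$ is zero.
\end{lemma}
\begin{pf}
The functions $r_n(x)=\|\psi_n(x)\|_{L^2(\g)}$ are bounded in $H^1(\R^3)$, hence in $L^6$. By interpolation, $\int_Br_n\,dx\ge c>0$. The set where $\|N^{1/2}\psi_n(x)\|^2>\Lambda r_n(x)^2$ contributes at most $C\Lambda^{-1/2}$ to this integral, which is less than $c/2$ for large $\Lambda$. On the rest of $B$ we use (\ref{jensen}) and obtain $\int_B\int\psi_n\,d\g\,dx\ge ce^{-\Lambda}/2$.
\end{pf}

\begin{theorem}\label{t1}
For every $\varrho$ and every Kato decomposable $V$ the following are equivalent.
\begin{enumerate}
\item[(a)] $H$ has a ground state $\Psi$.
\item[(b)] Some minimizing sequence does not escape.
\item[(c)] $\limsup_{T\to\infty}\p_T(q_0\in B)>0$ for some ball $B$.
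\end{enumerate}
In this case $\Psi$ is unique and strictly positive, and $\p_T$ converges, in total variation on bounded time intervals, to a stationary Markov process. Its $t=0$ distribution is $\mathsf P=\Psi^2dx\,d\g$, and its generator $H_{\rm euc}$ is unitarily equivalent to $H-E$. Moreover, if $\g_q$ denotes the translate of $\g$ with mean $\Delta^{-1}\varrho(\cdot-q)$, the relative entropy satisfies
\begin{equation}\label{ent}
\int\operatorname{Ent}\big(\mathsf P(\cdot\,|\,q)\,\big|\,\g_q\big)\,\mathsf P(dq)\le\frac18\int\frac{|\hat\varrho(k)|^2}{|k|^2}dk .
\end{equation}
\end{theorem}
\begin{pf}
Assume (a). Since $\la\Psi,\varphi\ra>0$, we have $\psi_T\to\Psi$, which gives (c). Let $F$, $|F|\le1$, depend on the path in $[-t,t]$. The Markov property gives an operator $M_F$ with $|M_F\psi|\le e^{-2t(H-E)}|\psi|$ and
\[
\mathbb E_{\p_T}[F]=\frac{\la\psi_{T-t},M_F\psi_{T-t}\ra}{\la\psi_{T-t},e^{-2t(H-E)}\psi_{T-t}\ra}.
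\]
This tends to $\la\Psi,M_F\Psi\ra$ uniformly in $F$. The limit is the process with generator $H_{\rm euc}=\Psi^{-1}(H-E)\Psi$. Gross's inequality, applied to $W(\gamma_q)\Psi(q)$ for each $q$, bounds the left side of (\ref{ent}) by $2\int\|b(k)\Psi\|^2dk$. Thus (\ref{ent}) follows from Lemma \ref{soft}.

Assume (c). The vectors dominated by a multiple of $\varphi$ are dense, and $|e^{-TH}\psi|\le e^{-TH}|\psi|$. Hence $E$ lies in the support of the spectral measure of $\varphi$. So $\psi_T$ is minimizing, and (b) holds.

Assume (b). There are a ball $B$ and $\delta>0$ such that for each $s\in(0,1)$ some unit vector $\phi$, compactly supported in $x$, has $\la\phi,(H-s1_B)\phi\ra<E-s\delta$. Define $H^\sigma$ by replacing $\beta$ with $\beta1_{\{\omega>\sigma\}}$. Since $\sup_x\|\omega^{1/2}\gamma_x1_{\{\omega\le\sigma\}}\|\le C\sqrt\sigma$,
\begin{equation}\label{cut}
\pm(H^\sigma-H)\le C\sqrt\sigma\,(H-E+1).
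\end{equation}

The operator $H^\sigma-s1_B+\sigma x^2$ has a ground state $\Psi_{s,\sigma}$. Indeed, the modes $\omega\le\sigma$ decouple, so there is a minimizing sequence which does not depend on them. Passing to absolute values we may take it non-negative. Along it $\|\nabla\psi_n\|$, $\|x\psi_n\|$ and $\la\psi_n,N\psi_n\ra\le\sigma^{-1}\la\psi_n,\Hf\psi_n\ra$ are bounded, and Lemma \ref{nonvan} applies.

For small $\sigma=\sigma(s)$ the trial vector $\phi$ shows that the energy of $\Psi_s=\Psi_{s,\sigma}$ is below $E-s\delta$. After decreasing $\sigma$ further, (\ref{cut}) yields
\[
0\le\la\Psi_s,(H-E)\Psi_s\ra\le s\big(\|1_B\Psi_s\|^2-\delta/2\big).
\]
Hence $\Psi_s$ is minimizing for $H$ as $s\to0$, and $\|1_B\Psi_s\|^2\ge\delta/2$. Lemma \ref{soft} holds also for the cut-off form factor, and gives
\[
\|1_BN^{1/2}\Psi_s\|\le\|\omega^{1/2}\beta\|+\sup_{x\in B}\|\gamma_x\| .
\]
By Lemma \ref{nonvan} there is a non-zero weak limit point. It is a ground state of $H$.
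\end{pf}

The binding condition says that $E$ is smaller than the limit, as $R\to\infty$, of the lowest energy of unit vectors supported in $|x|>R$. By the IMS localization formula it implies (b). The limit is $+\infty$ for confining potentials, and it is $\Sigma=E(0)$ if $V$ vanishes at infinity.

For later use we note that the existence proof is unchanged if the weight $\omega$ in (\ref{H}) is replaced by a radial function $\tilde\omega$ with $\omega/2\le\tilde\omega\le\omega$, while $b(k)$ is kept. The first bound in (\ref{softb}) is then doubled.

\section{Hamiltonian in the comoving representation}

From now on $\varrho$ is radial, so that $\beta$ is real and radial. The unitaries $U_x=W(-\gamma_x)e^{-ix\cdot\Pf}$ preserve positivity and satisfy $U_x^*b(k)U_x=e^{-ik\cdot x}a(k)$. We have $U_x=U_0\tau(x)$ with the unitary group
\begin{equation}
\tau(x)=W(\beta-\beta e^{-ik\cdot x})e^{-ix\cdot\Pf}=e^{ix\cdot\Pi},\qquad\Pi=-\Pf+a(k\beta)+a^*(k\beta).
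\end{equation}
The substitution $\psi(x)=U_x\phi(x)$ turns $H$ into $K+V$, where $K=\frac12(-i\nabla+\Pi)^2+\Hf$. After Fourier transformation in $x$, the operator $K-\Sigma$ has the fibres
\begin{equation}
L_P=\tfrac12(P+\Pi)^2+\Hf-\Sigma,\qquad P\in\R^3 .
\end{equation}
By continuity in $P$, all of them are non-negative.

The domain of $L_P$ is $D(\Pf^2)\cap D(\Hf)$. To see this, conjugate with $W(\beta1_{\{\omega>\eps\}})$. This preserves the domain and, for small $\eps$, produces a Kato--Rellich perturbation of $\frac12\Pf^2+\Hf$. In particular $\Pi$ maps $D(L_P)$ into $D(\Hf^{1/2})$, and the finite particle vectors with compactly supported wave functions form a core. The relation
\begin{equation}\label{comm}
a(k)\Pi=(\Pi-k)a(k)+k\beta(k),
\end{equation}
tested on this core, gives the pull-through formula in the fibre. If $\lambda\ge0$ and $(L_0+\lambda)\phi=J\in D(\Hf^{1/2})$, then for almost all $k$
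\begin{equation}\label{pullf}
(L_{-k}+\lambda+\omega)\,a(k)\phi=a(k)J+\beta(k)(L_{-k}-L_0)\phi .
\end{equation}
Here $L_{-k}-L_0=-k\cdot(\Pi-k/2)$.

The existence part of the next lemma is known, see \cite{FHV}. We include a proof for completeness.

\begin{lemma}\label{Omega}
The kernel of $L_0$ is spanned by a strictly positive unit vector $\Omega$. For almost all $k$,
\begin{equation}\label{Omb}
|(a(k)-\beta)\Omega|\le|\beta|\,\Omega,\qquad\|L_{-k}^{1/2}a(k)\Omega\|^2+\omega\|a(k)\Omega\|^2\le\tfrac12\omega^2\beta^2 .
\end{equation}
\end{lemma}
\begin{pf}
Let $\phi_n$ be the ground state of $K+x^2/n$. Then $\la\phi_n,K\phi_n\ra\to\Sigma$, and $\la\phi_n,N\phi_n\ra\le C$ by Lemma \ref{soft}. Put $\Omega_n=(\int\phi_n^2dx)^{1/2}$. The triangle inequality gives
\[
\|\tau(y)\Omega_n-\Omega_n\|\le\|\tau(y)\phi_n(\cdot+y)-\phi_n\| .
\]
Since $e^{-t\Hf}$ and $e^{-tN}$ have positive kernels, the Schwarz inequality shows that their expectations in $\Omega_n$ are at least those in $\phi_n$. Letting $y\to0$ and $t\to0$, we get $\la\Omega_n,L_0\Omega_n\ra\to0$ and $\la\Omega_n,N\Omega_n\ra\le C$. By (\ref{jensen}) a weak limit point $\Omega$ is non-zero, and $L_0\Omega=0$.

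With $B_t$ a Brownian motion, $e^{-t(P+\Pi)^2/2}=\mathbb E[e^{iP\cdot B_t}\tau(B_t)]$. The Trotter formula therefore gives
\begin{equation}\label{dia}
|e^{-tL_P}\phi|\le e^{-tL_0}|\phi| .
\end{equation}
If an indicator function $1_A$ commutes with $L_0$, it preserves the form domain, so $1_A\in D(\Hf^{1/2})$. The chain rule then forces $a(k)1_A=0$, and $A$ is trivial. Uniqueness and strict positivity follow from the Perron--Frobenius theorem \cite[Theorem XIII.43]{RS}.

By (\ref{pullf}), $a(k)\Omega=\beta L_{-k}(L_{-k}+\omega)^{-1}\Omega$. The first bound in (\ref{Omb}) follows from this and (\ref{dia}). The second follows from $\la\Omega,L_{-k}\Omega\ra=\omega^2/2$, which holds because $i\Pi$ is real and antisymmetric.
\end{pf}

Next we divide by $\Omega$. Let $d\mu=\Omega^2d\g$. For a vector $\phi=u\Omega$, norms and inner products of $u$ refer to $\mu$, or to $dx\,d\mu$ if $u$ also depends on $x$. We write $\bar u=\int u\,d\mu$. For $u\Omega$ in the form domain of $L_0$ define
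\begin{equation}\label{der}
\Omega\,\D u=i\Pi(u\Omega)-u\,i\Pi\Omega,\qquad\Omega\,D_ku=a(k)(u\Omega)-u\,a(k)\Omega .
\end{equation}
Each $\tau(x)$ is a change of variables followed by multiplication by a positive function, so it commutes with functions homogeneous of degree one. Hence $\D$, like $D_k$, obeys the chain rule on bounded functions. Testing $L_0\Omega=0$ with $u^2\Omega$ gives, for bounded real $u$ and $P=0$,
\begin{equation}\label{gst}
\|L_P^{1/2}u\Omega\|^2=\tfrac12\|(\D+iP)u\|^2+\|\omega^{1/2}Du\|^2 ,
\end{equation}
where the last norm includes the $k$-integration. Bounded functions form a core because $\Omega^{-1}e^{-tL_0}\Omega$ is Markovian. Thus (\ref{gst}) at $P=0$ and the chain rule extend to all $u$. The antisymmetry of $i\Pi$ gives
\begin{equation}\label{anti}
2\la v\Omega,i\Pi\,u\Omega\ra=\la v,\D u\ra-\la\D v,u\ra ,
\end{equation}
and with it (\ref{gst}) for all $P$.

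For real $u(x,\xi)$ we introduce the full gradient
\[
\partial u=\big(2^{-1/2}(\nabla+\D)u,\ \omega^{1/2}Du\big),
\]
with $\nabla+\D$ obtained from $\nabla+i\Pi$ as in (\ref{der}). It takes values in a real Hilbert space and obeys the chain rule. By (\ref{gst}), $\|\partial u\|^2$ is the form of $K-\Sigma$ at $u\Omega$. Averages $u_f=\int fu\,dx$ with $f\in C^1_c(\R^3)$ satisfy, by partial integration,
\begin{equation}\label{avg}
\int f\,\partial u\,dx=\partial u_f-\sum_lu_{\nabla_lf}\,\partial x_l .
\end{equation}

Let $J_j=i\Pi_j\Omega$. For real $\chi(\xi)$, (\ref{anti}) gives $\la\partial x_j,\partial\chi\ra=-\la J_j,\chi\Omega\ra$, so that $J_j\in D(L_0^{-1/2})$. Let $\Xi_j$ be the component of $\partial x_j$ orthogonal to all $\partial\chi$. By rotation invariance,
\begin{equation}\label{mass}
\la\partial x_l,\Xi_j\ra=\frac{\delta_{lj}}{2m},\qquad\frac1{2m}=\inf_\chi\|\partial(x_1+\chi)\|^2=\frac12-\|L_0^{-1/2}\Pi_1\Omega\|^2 .
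\end{equation}
We take this as the definition of the \emph{effective mass} $m$. It is the usual second order formula for the curvature of $\inf\operatorname{spec}L_P$ at $P=0$. It is also the variational formula for the diffusion constant $1/m$ in the theory of Kipnis and Varadhan \cite{KV}, which Betz and Spohn \cite{BS} applied to the field as seen from the particle. The partial integration in the next proof is in the spirit of their lower bound on the diffusion constant.

\begin{lemma}\label{finite}
We have $1\le m<\infty$, and $m>1$ if $\varrho\ne0$. Moreover,
\begin{equation}\label{coer}
L_P\ge c\min(P^2,1),\qquad|\nabla\bar u(x)|\le C\|\partial u(x)\|_{L^2(\mu)} .
\end{equation}
\end{lemma}
\begin{pf}
As a form, $\Pi=-\int k\,(a(k)-\beta)^*(a(k)-\beta)\,dk$. Put $\vartheta_k=\Omega^{-1}(a(k)-\beta)\Omega$. For bounded real $u,v$ we expand $\la v,\D u\ra=\la v\Omega,i\Pi\,u\Omega\ra-\la vu\Omega,i\Pi\Omega\ra$ and find
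\[
\la v,\D u\ra=-i\iint k\,\Big(\overline{D_kv}\,D_ku+v\big(\overline{\vartheta_k}\,D_ku-\vartheta_k\overline{D_ku}\big)\Big)d\mu\,dk .
\]
Since $|\vartheta_k|\le|\beta|$, we conclude by density and linearity that for all $u,v$
\begin{equation}\label{sector}
|\la v,\D_ju\ra|\le C\|\omega^{1/2}Du\|\,\big(\|\omega^{1/2}Dv\|+\|v\|\big).
\end{equation}

If $\|u\|=1$ and $\delta=\|L_P^{1/2}u\Omega\|\le1$, then
\[
|P_j|\le|\la u,(\D_j+iP_j)u\ra|+|\la u,\D_ju\ra|\le C\delta .
\]
This is the first bound in (\ref{coer}). Integrating (\ref{avg}) over $\mu$ and using (\ref{sector}) with $v=1$, we get $|\int\bar u\,\nabla f\,dx|\le C\int|f|\,\|\partial u(x)\|dx$, which is the second. Likewise,
\[
\tfrac12=\la\partial x_1,\partial(x_1+\chi)\ra-\la\partial x_1,\partial\chi\ra\le C\|\partial(x_1+\chi)\| ,
\]
so $m<\infty$. If $m=1$, then $\Pi\Omega=0$, so $\Omega$ is an eigenvector of $\Hf$ and hence the vacuum. But then $\Pi\Omega=a^*(k\beta)1$, and $\varrho=0$.
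\end{pf}

The following inequality is our substitute for a spectral gap. The first step of its proof is a compactness argument of the kind used by G\'erard \cite{Ge}.

\begin{lemma}\label{poinc}
There is a constant $C$ such that for $0<\sigma\le1$ and $\phi\perp\Omega$
\begin{equation}\label{P1}
\|\phi\|^2\le C\big(\sigma^{-1}\|L_0^{1/2}\phi\|^2+\|N_\sigma^{1/2}\phi\|^2\big),
\end{equation}
and for all $u(x,\xi)$ in the form domain
\begin{equation}\label{P2}
\|u-\bar u\|^2\le C\big(\sigma^{-1}\|\partial u\|^2+\|N_\sigma^{1/2}u\Omega\|^2+\sigma\|u\|^2\big).
\end{equation}
\end{lemma}
\begin{pf}
We first claim that for each $\sigma_0>0$ there is $C(\sigma_0)$ with
\begin{equation}\label{P0}
\|\phi\|^2\le C(\sigma_0)\|L_0^{1/2}\phi\|^2+2\|N_{\sigma_0}^{1/2}\phi\|^2,\qquad\phi\perp\Omega .
\end{equation}
Otherwise there are unit vectors $\phi_n=u_n\Omega\perp\Omega$ with $\|L_0^{1/2}\phi_n\|\to0$ and $\la\phi_n,N_{\sigma_0}\phi_n\ra\le\frac12$. They tend weakly to zero. Their boson number is bounded, because $N\le N_{\sigma_0}+\Hf/\sigma_0$. By Gross's inequality the $|\phi_n|^2$ are uniformly integrable.

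Let $\pi$ be a finite rank projection in $L^2(\{\omega\ge\sigma_0\})$ and $\pi'=1_{\{\omega\ge\sigma_0\}}-\pi$. With $\theta_k=a(k)\Omega/\Omega$ we have $a(k)\phi_n=\Omega D_ku_n+\theta_k\phi_n$, and so
\[
\la\phi_n,d\Gamma(\pi')\phi_n\ra\le\frac2{\sigma_0}\|L_0^{1/2}\phi_n\|^2+2\int|\phi_n|^2\,\|\pi'\theta\|^2_{L^2(dk)}\,d\g .
\]
Since $|\theta_k|\le2|\beta|$, the function $\|\pi'\theta\|$ is uniformly bounded, and it tends to zero almost everywhere as $\pi$ increases to the identity. By uniform integrability we can fix $\pi$ so that the last term is at most $\frac14$ for all $n$. The operator $\Gamma(\pi)(N+1)^{-1/2}$ is compact, hence $\Gamma(\pi)\phi_n\to0$. Now the operator inequality $1\le\Gamma(\pi)+N_{\sigma_0}+d\Gamma(\pi')$ gives $1\le\frac34$. This proves (\ref{P0}).

For $\sigma<\sigma_0$ let $\tilde K=K-\frac\sigma2(N_{\sigma_0}-N_\sigma)$. This corresponds to a weight $\tilde\omega$ as at the end of Section 2. Thus $\tilde K+x^2/n$ has a ground state, in which $N_{\sigma_0}$ has expectation at most $C\sigma_0$. Using it as a trial vector for $K$ and letting $n\to\infty$, we get $\inf\operatorname{spec}\tilde K\ge\Sigma-C\sigma\sigma_0$. In the fibre $P=0$ this says
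\[
N_{\sigma_0}-N_\sigma\le2\sigma^{-1}L_0+C\sigma_0 ,
\]
with $C$ independent of $\sigma$ and $\sigma_0$. We insert this in (\ref{P0}) and fix $\sigma_0$ so small that the term $2C\sigma_0\|\phi\|^2$ can be absorbed. This proves (\ref{P1}) for $\sigma<\sigma_0$. For $\sigma\ge\sigma_0$ it is contained in (\ref{P0}).

Finally, (\ref{gst}) and (\ref{coer}) give $L_0\le2L_P+P^2\le CL_P$ for $|P|\le1$, and $1\le CL_P$ for $|P|\ge1$. Hence (\ref{P1}) applies in each fibre with $L_P$ in place of $L_0$, the left side being the norm of the component orthogonal to $\Omega$. Since $\|N_\sigma^{1/2}\Omega\|^2\le C\sigma$ by (\ref{Omb}), integration over $P$ gives (\ref{P2}).
\end{pf}

We can now approximate $\Xi_j$ at a polynomial rate.

\begin{lemma}\label{corr}
For each $M\ge2$ there are real functions $\chi_j(\xi)$ with $|\chi_j|\le M$ and $\|\partial(x_j+\chi_j)-\Xi_j\|\le CM^{-1/2}$.
\end{lemma}
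\begin{pf}
For $0<\lambda\le\frac12$ let $\phi=\chi^\lambda\Omega=(L_0+\lambda)^{-1}J_j$. Then $\phi\perp\Omega$ and $\|L_0^{1/2}\phi\|\le1$. From (\ref{anti}) and (\ref{gst}) we have, for any $P,P'$ and any vectors $\psi,\psi'$ in the form domain,
\[
\big|\la\psi',\big(\Pi_l+\tfrac12(P_l+P'_l)\big)\psi\ra\big|\le\|\psi'\|\,\|L_P^{1/2}\psi\|+\|L_{P'}^{1/2}\psi'\|\,\|\psi\| .
\]
With $P'=-k$ this implies
\[
\big\|(L_{-k}+\lambda+\omega)^{-1}\big(\Pi_l+\tfrac12(P_l-k_l)\big)\psi\big\|\le\frac{\|L_P^{1/2}\psi\|}{\lambda+\omega}+\frac{\|\psi\|}{\sqrt{\lambda+\omega}} .
\]
In (\ref{pullf}) we have $a(k)J_j=i(\Pi_j-k_j)a(k)\Omega+ik_j\beta\Omega$ by (\ref{comm}). We use the last estimate twice: with $P=-k$ and $\psi=a(k)\Omega$, together with (\ref{Omb}), and with $P=0$ and $\psi=\phi$. The result is
\[
\|a(k)\phi\|^2\le C\beta^2\Big(\frac{\omega}{\lambda+\omega}+\omega\|\phi\|^2\Big).
\]
Thus $\|N_\sigma^{1/2}\phi\|^2\le C\log(1/\lambda)+C\sigma\|\phi\|^2$ for $\sigma\le1$. Applying (\ref{P1}) with a small fixed $\sigma$, we obtain $\|\phi\|^2\le C\log(1/\lambda)$.

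The spectral measure $\nu$ of $J_j$ for $L_0$ therefore satisfies $\nu([0,s])\le Cs^2\log(1/s)$ for $s\le\frac12$. In particular $\int s^{-3/2}d\nu<\infty$, and
\[
\|\chi^\lambda\|^2\le C\lambda^{-1/2},\qquad\|\partial(x_j+\chi^\lambda)-\Xi_j\|^2=\int\frac{\lambda^2\,d\nu(s)}{s(s+\lambda)^2}\le C\lambda^{1/2}.
\]
Let $\chi_j$ be $\chi^\lambda$ truncated at $\pm M$, and $r=\chi^\lambda-\chi_j$. The equation for $\chi^\lambda$ gives $\la\partial(x_j+\chi^\lambda),\partial r\ra=-\lambda\la\chi^\lambda,r\ra\le0$. Since $\partial r=1_{\{|\chi^\lambda|>M\}}\partial\chi^\lambda$, it follows that
\[
\|\partial r\|\le\mu(|\chi^\lambda|>M)^{1/2}\le C\lambda^{-1/4}/M .
\]
Now take $\lambda=M^{-2}$.
\end{pf}

\section{Ground state at the threshold}

Let $\Psi(x)=U_x\,u(x)\Omega$ be the normalized ground state for some potential $V$, and put $\widetilde V=V+\Sigma-E$. Then $u>0$, $\|u\|=1$, and
\begin{equation}\label{weak}
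\int\big(\partial u\cdot\partial\Phi+\widetilde Vu\Phi\big)\,dx\,d\mu=0
\end{equation}
for all real $\Phi$ in the form domain with compact support in $x$. On the shells $A_n=\{2^{n-1}<|x|<2^{n+1}\}$ we measure the size of $u$ by
\[
\alpha_n=\|1_{A_n}u\|,\qquad y_n=2^{-3n/2}\int_{A_n}\bar u\,dx\le C\alpha_n .
\]
We write $\tilde\alpha_n=\alpha_{n-1}+\alpha_n+\alpha_{n+1}$, and define $\tilde y_n$ in the same way.

\begin{lemma}\label{local}
Let $n\ge2$, $R=2^n$, $0<\eps<1$, and suppose $\widetilde V\ge-C_0|x|^{-2}$ for $|x|>R/4$. Then
\begin{equation}\label{nash}
\alpha_n\le C\big(\tilde y_n^{2/5}\tilde\alpha_n^{3/5}+R^{-1/2}\tilde\alpha_n^{1-\eps}\big).
\end{equation}
Suppose further that $|V_*|\le C_0|x|^{-2}$ and $\pm(\widetilde V-V_*)\le0$ on $A_n$. Then for real $f\in C_c^2(A_n)$ with $|\nabla^pf|\le R^{-p}$, $p=0,1,2$,
\begin{equation}\label{effeq}
\pm\int\bar u\,\Big(\frac1{2m}\Delta-V_*\Big)(f^2)\,dx\le CR^{-3/4}\tilde\alpha_n^{1-\eps}.
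\end{equation}
The constant $C$ depends only on $\varrho$, $C_0$ and $\eps$.
\end{lemma}
\begin{pf}
Let $\zeta(x)$ be a cut-off equal to $1$ on $A_n$, supported in $R/4<|x|<4R$, with $0\le\zeta\le1$ and $|\nabla\zeta|\le C/R$. Taking $\Phi=\zeta^2u$ in (\ref{weak}) gives
\begin{equation}\label{cacc}
\|\partial(\zeta u)\|^2=\int\big(\tfrac12|\nabla\zeta|^2-\widetilde V\zeta^2\big)u^2\le CR^{-2}\tilde\alpha_n^2 .
\end{equation}
By Lemma \ref{soft}, $\|N_\sigma^{1/2}\zeta u\Omega\|^2\le C\sigma\tilde\alpha_n^{2-2\eps}$. Hence (\ref{P2}) with $\sigma=1/R$ yields
\begin{equation}\label{equil}
\|1_{A_n}(u-\bar u)\|\le CR^{-1/2}\tilde\alpha_n^{1-\eps}.
\end{equation}
For $v=\zeta\bar u$ we have $\|v\|_1\le CR^{3/2}\tilde y_n$, and $\|\nabla v\|_2\le C\tilde\alpha_n/R$ by (\ref{coer}) and (\ref{cacc}). Nash's inequality $\|v\|_2\le C\|v\|_1^{2/5}\|\nabla v\|_2^{3/5}$ and (\ref{equil}) give (\ref{nash}).

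Next take $\chi=(\chi_1,\chi_2,\chi_3)$ from Lemma \ref{corr} with $M=R^{1/2}$, and put $\Phi=(f+\nabla f\cdot\chi)^2$. Then $|\Phi-f^2|\le CR^{-1/2}$, and pointwise on $A_n$
\[
\Big|\partial\Phi-\sum_j\nabla_j(f^2)\,\partial(x_j+\chi_j)\Big|\le CR^{-3/2}(1+|\partial\chi|).
\]
Therefore $\|\partial\Phi-\sum_j\nabla_j(f^2)\,\Xi_j\|\le CR^{1/4}$. Since $u\Phi\ge0$, equation (\ref{weak}) gives $\pm\int(\partial u\cdot\partial\Phi+V_*u\Phi)\ge0$. With (\ref{cacc}) we obtain
\[
\pm\int\Big(\sum_j\nabla_j(f^2)\,\partial u\cdot\Xi_j+V_*f^2u\Big)dx\,d\mu\ge-CR^{-3/4}\tilde\alpha_n .
\]
Each $\Xi_j$ is orthogonal to gradients of functions of $\xi$. By (\ref{avg}), the first term of the integral therefore equals
\[
-\sum_{j,l}\int\nabla_l\nabla_j(f^2)\;u\;(\partial x_l\cdot\Xi_j)\,dx\,d\mu .
\]
Here $\partial x_l\cdot\Xi_j\in L^2(\mu)$. By (\ref{equil}), replacing $u$ with $\bar u$ costs at most $CR^{-1}\tilde\alpha_n^{1-\eps}$. By (\ref{mass}), what remains is $-\frac1{2m}\int\bar u\,\Delta(f^2)\,dx$.
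\end{pf}

A lower bound on $u$ comes from Moser's device \cite{Mo} of estimating the logarithm of a positive solution.

\begin{lemma}\label{lower}
If $\widetilde V\le C_0|x|^{-2}$ outside a ball, then $\limsup_{n\to\infty}2^{\kappa n}\alpha_n>0$ for some $\kappa<\infty$.
\end{lemma}
\begin{pf}
Let $0<\delta<1$ and $w=\log(u+\delta)$. For $\zeta\in C_c^\infty(\R^3)$ supported outside the ball, the choice $\Phi=\zeta^2/(u+\delta)$ in (\ref{weak}) gives
\[
\int\zeta^2|\partial w|^2\le2\int\zeta\,\partial\zeta\cdot\partial w+C_0\int\frac{\zeta^2}{|x|^2}.
\]
Hence $\int_{R/2<|x|<2R}|\partial w|^2\le CR$ for all $R$ beyond some $R_0$, uniformly in $\delta$. Fix a smooth probability density $\theta$ supported in $A_0$, and put $\Lambda(R)=\int\theta(y)\bar w(Ry)\,dy$. By (\ref{coer}), $|R\Lambda'(R)|\le C_1$ for $R\ge R_0$, with $C_1>0$ independent of $\delta$.

Suppose that $\alpha_n$ decays faster than every power of $2^{-n}$. Take $R=2^n$ and $\delta=R^{-2C_1}$. Jensen's inequality gives $\Lambda(R)\le\log(\delta+Cy_n)\le\log2\delta$ for large $n$, and so
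\[
\Lambda(R_0)\le\tfrac12\log\delta+O(1).
\]
On the other hand, $\log\min(u+\delta,1)/|\log\delta|$ lies in $[-1,0]$ and tends to zero almost everywhere as $\delta\to0$, because $u>0$. Hence $\Lambda(R_0)\ge-o(|\log\delta|)$, a contradiction.
\end{pf}

Let $g$ be a positive $C^2$ function on a half-line $[t_0,\infty)$ with $g'/g\to0$ and $g''/g$ bounded. We compare $V$ with
\begin{equation}\label{Vg}
V_g(x)=\frac1{2m|x|^2}\Big(\frac34+\frac{2g'+g''}{g}(\log|x|)\Big).
\end{equation}
This is the potential for which $G(x)=|x|^{1/2}g(\log|x|)$ solves (\ref{eff}). From now on $B$ is the unit ball.

\begin{theorem}\label{t2}
Let $\varrho$ be radial and of arbitrary size, and let $V$ be Kato decomposable with $V(x)\to0$ as $|x|\to\infty$.
\begin{enumerate}
\item[(i)] Suppose $\int^\infty g^{-2}dt=\infty$, and $-C_0|x|^{-2}\le V\le V_g$ outside a ball for some $C_0$. Then $H$ has a ground state if and only if $E(V)<\Sigma$.
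\item[(ii)] Suppose $\int^\infty g^{-2}dt<\infty$, and $V\ge V_g$ outside a ball. Then $H$ has a ground state if and only if $E(V-s1_B)<\Sigma$ for all $s>0$.
\end{enumerate}
\end{theorem}
\begin{pf}
Translating trial vectors to infinity shows that $E\le\Sigma$. If $E<\Sigma$, there is a ground state by Theorem \ref{t1}. If there is a ground state $\Psi$, then $E(V-s1_B)\le E-s\|1_B\Psi\|^2<\Sigma$. It remains to prove ``only if'' in (i) and ``if'' in (ii).

Choose $n_0\ge2$ so that the hypotheses and $|g'/g|\le\frac18$ hold for $|x|>2^{n_0-2}$. Put $g_n=g(n\log2)$. Then $g_p/g_n\le2^{|p-n|/8}$ for $p,n\ge n_0$, and $\sum g_n^{-2}$ converges if and only if $\int^\infty g^{-2}dt$ does. For a function $\eta$ of $t=\log|x|$,
\[
\Big(\frac1{2m}\Delta-V_g\Big)(G\eta)=\frac{G}{2m|x|^2}\,\mathcal L\eta,\qquad\mathcal L\eta=\eta''+2\Big(1+\frac{g'}g\Big)\eta' .
\]
Let $\eta\ge0$ have compact support in $|x|\ge2^{n_0}$, with $\sqrt\eta$ bounded in $C^2(dt)$. Choose a dyadic partition of unity $\sum\zeta_p^2=1$ with $\zeta_p\in C_c^\infty(A_p)$. We apply (\ref{effeq}) to suitable multiples of $\zeta_p\sqrt{G\eta}$ and sum over $p$. For a ground state with $\pm(\widetilde V-V_g)\le0$ and $\widetilde V\ge-C_0|x|^{-2}$ on $|x|>2^{n_0-2}$, this gives
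\begin{equation}\label{master}
\pm\int\bar u\,\frac{G}{|x|^2}\,\mathcal L\eta\,dx\le C\sum_{p:\,A_p\cap\operatorname{supp}\eta\ne\emptyset}g_p2^{-p/4}\tilde\alpha_p^{1-\eps}.
\end{equation}
Note that $\int_{A_n}\bar u\,G|x|^{-2}dx$ is comparable to $g_ny_n$. Note also that for $\eta=F(z)$ with $z=2^n/|x|$,
\begin{equation}\label{LF}
\mathcal L\eta=z^2F''(z)-\Big(1+\frac{2g'}g\Big)zF'(z).
\end{equation}

(i) Suppose that $E=\Sigma$ and that there is a ground state. Then $\widetilde V=V$, and (\ref{master}) holds with the upper sign. For $n\ge n_0+2$ take $F(z)=(1-z/4)_+^6$. By (\ref{LF}), $\mathcal L\eta\ge0$ everywhere and $\mathcal L\eta\ge c>0$ on $A_n$. We cut $\eta$ off, by the square of a smooth function, within a distant shell $A_q$. That shell contributes $O(g_q\alpha_q)$ to the left side of (\ref{master}). Since $\sum\alpha_q^2<\infty$ and $\sum g_q^{-2}=\infty$, this tends to zero along a subsequence. Therefore
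\[
y_n\le C\sum_{p\ge n-2}2^{|p-n|/8}\,2^{-p/4}\,\tilde\alpha_p^{1-\eps}.
\]
Assume $\alpha_n=O(2^{-\kappa n})$, which is true for $\kappa=0$, and choose $\eps$ with $\eps\kappa\le\frac18$. Then $y_n=O(2^{-(\kappa+1/8)n})$, and (\ref{nash}) gives $\alpha_n=O(2^{-(\kappa+1/20)n})$. By iteration $\alpha_n$ decays faster than every power of $2^{-n}$. This contradicts Lemma \ref{lower}.

(ii) For $s>0$ the potential $V-s1_B$ has energy below $\Sigma$, and hence a ground state $\Psi_s$. As $s\to0$, these vectors are minimizing for $H$. Suppose that $H$ has no ground state. Then they escape by Theorem \ref{t1}, so their $\alpha_p$ tend to zero for each $p$.

For $\Psi_s$ we have $\widetilde V\ge V_g$ on $|x|>2^{n_0-2}$. Thus (\ref{nash}) and the lower sign of (\ref{master}) hold, with $\eps=\frac12$ and with constants independent of $s$. For $n\ge n_0+3$ take $F(z)=z/(1+z)$. By (\ref{LF}), $\mathcal L\eta\le0$ everywhere and $\mathcal L\eta\le-c$ on $A_n$. We cut $\eta$ off within $A_{n_0+1}$ and within a distant shell $A_q$. The latter contributes $O(g_q2^{n-q})$, which vanishes as $q\to\infty$. Therefore
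\[
g_ny_n\le C\alpha_{n_0+1}+C\sum_{p\ge n_0}g_p2^{-p/4}\tilde\alpha_p^{1/2}.
\]
The right side does not depend on $n$, and by dominated convergence it tends to zero with $s$. Since $\sum g_n^{-2}<\infty$, we get $\sum_{n\ge n_0+3}y_n^2\to0$. Now (\ref{nash}) and H\"older's inequality give
\[
\sum_{n\ge n_0+4}\alpha_n^2\le C\Big(\sum_{n\ge n_0+3}y_n^2\Big)^{2/5}+C\sum_{n\ge n_0}2^{-n}\tilde\alpha_n\longrightarrow0 .
\]
The norm of $\Psi_s$ in the ball $|x|\le2^{n_0+4}$ also tends to zero. This contradicts $\|\Psi_s\|=1$.
\end{pf}

Call $V$ critical if $E(V)=\Sigma$ and $E(V-s1_B)<\Sigma$ for all $s>0$. Take $g(t)=(t\log t)^{1/2}$ in (i), and $g(t)=t^{a}$ with $a$ slightly above $\frac12$ in (ii). It follows that a critical potential with the tail
\begin{equation}
V(x)=\frac1{2m|x|^2}\Big(\frac34+\frac{b}{\log|x|}\Big)
\end{equation}
has a ground state if and only if $b>1$. Likewise a critical potential with the tail $c/|x|^2$ has a ground state if and only if $c>3/(8m)$. Critical potentials with a repulsive Coulomb tail always have one, whereas for compactly supported potentials the binding condition is necessary as well as sufficient. Critical potentials with any non-negative tail $V_0\to0$ do occur: take $V_0-\lambda1_B$ with $\lambda$ the infimum of the couplings for which $E<\Sigma$.

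Without the field $m=1$, and these criteria are known. They go back to Benguria and Yarur \cite{BY} and to Gridnev and Garcia \cite{GG}, and Hundertmark, Jex and Lange \cite{HJL} obtained them with all iterated logarithms. Since $m>1$ for $\varrho\ne0$, tails with $3/(8m)<c\le3/8$ carry a threshold ground state only because of the field. That slowly varying potentials see the effective mass was shown for the polaron, at the level of energies, by Lieb and Seiringer \cite{LS}.

Theorem \ref{t1} contains the theorem of \cite{LMS}. Existence at any charge was proved by Arai \cite{A} for confining potentials, and by Sasaki \cite{Sa} and Panati \cite{P} under the binding condition. The closest result is that of Hiroshima and Matte \cite{HM}, who treat Kato decomposable potentials under the binding condition; see also \cite{FHV}. They too use a dressing which follows the particle, and they control the soft bosons through exponential localization, which Lemma \ref{soft} avoids. For an infrared regular form factor, and under monotonicity assumptions on both potentials, Betz, Schmidt and Sellke \cite{BSS} derived a ground state from a localization property like (c).

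Our results have two limitations. We keep the form factor of \cite{LMS}, whereas \cite{HM} also covers the renormalized point charge under the binding condition. And Theorem \ref{t2} assumes a radial form factor and, in part (i), the lower bound $V\ge-C_0|x|^{-2}$, which is not needed in \cite{HJL}. We have not removed these assumptions.

\end{document}
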